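\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem*{lsquestion}{Question of Lov\'asz and Szegedy}

\newcommand{\RR}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Adjunctions, Smooth Graphons, and Finite Forcibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graphon is finitely forcible if finitely many homomorphism densities determine it.
Lov\'asz and Szegedy asked whether a non-constant continuous, or even smooth, function can have this property.
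We use adjoints of graph-substitution operators to show that finitely forcible rational functions are dense among smooth graphons, and that every smooth graphon can be changed on an arbitrarily small set of vertices into a smooth finitely forcible one.
\end{abstract}

\section{Introduction}

Finite forcibility describes which graph limits can be the unique solution of an extremal problem.
A \emph{kernel} is a bounded symmetric Borel function $W:[0,1]^2\to\RR$, and a \emph{graphon} is a kernel with values in $[0,1]$.
The density of a simple graph $H$ in $W$ is
\[
 t(H,W)=\int_{[0,1]^{V_H}}\prod_{uv\in E_H}W(x_u,x_v)\dd x .
\]
Two kernels are \emph{weakly isomorphic} if all their densities agree.
We call $W$ \emph{finitely forcible} if there are graphs $H_1,\dots,H_r$ such that every kernel $U$ with $t(H_i,U)=t(H_i,W)$ for all $i$ is weakly isomorphic to $W$.
Many papers only allow graphons $U$ here. We refer to that weaker notion as finite forcibility \emph{among graphons}.

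Expanding $\sum_i(t(H_i,U)-t(H_i,W))^2$ shows that a finitely forcible $W$ is, up to weak isomorphism, the only minimizer of a linear combination of densities.
The familiar non-constant examples all have jumps, and Lov\'asz and Szegedy~\cite{LS} began their list of open problems by asking whether this is necessary.

\begin{lsquestion}
Is some non-constant continuous, or smooth, function on $[0,1]^2$ finitely forcible?
\end{lsquestion}

We answer both versions in the affirmative.
The next subsection recalls the known constructions, and the one after it states our results.

\subsection{History of finite forcibility}

The first examples come from quasi-randomness: by the work of Chung, Graham, and Wilson~\cite{CGW}, the densities of $K_2$ and $C_4$ determine every constant graphon.
Lov\'asz and S\'os~\cite{LSos} proved that all step graphons are finitely forcible among graphons, and Diaconis, Holmes, and Janson~\cite{DHJ} did the same for the indicator function of $x+y\ge1$.
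The systematic study began with Lov\'asz and Szegedy~\cite{LS}, whose examples include the indicator function of $p(x,y)\ge0$ for every monotone symmetric polynomial $p$.
They also proved that a finitely forcible kernel of finite rank is a step function.
This rules out non-constant polynomials as answers to their question.

Later constructions showed that finite forcibility among graphons permits very complicated structure.
The space of typical vertices can be non-compact, as shown by Glebov, Kr\'al', and Volec~\cite{GKV}, or infinite-dimensional, as shown by Glebov, Klimo\v sov\'a, and Kr\'al'~\cite{GKK}.
Cooper, Kr\'al', and Martins~\cite{CKM} proved that every graphon is a subgraphon of one that is finitely forcible among graphons.
Kr\'al', L.~M.~Lov\'asz, Noel, and Sosnovec~\cite{KLNS} strengthened this by letting the prescribed subgraphon occupy a $1-\varepsilon$ fraction of the vertices.
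These constructions divide the vertices into finitely many parts with distinct constant degrees, so the resulting graphons are necessarily discontinuous.

Our starting point is the work of Kiem, Parczyk, and Spiegel~\cite{KPS}, who developed the adjoint operators of~\cite{LS} into a general method for proving quasi-randomness.
They transport density equations through a substitution operator, deduce that an auxiliary graphon is constant, and then reconstruct the original graphon from the auxiliary one.
We follow this scheme with a non-constant target.

\subsection{New finitely forcible graphons}

We begin with an explicit example.

\begin{proposition}\label{prop:example}
Let $g(u)=\frac{1-u^2}{(1+u^2)^2}$ and $h(x)=\frac{x}{1+x^2}+\frac{1-x}{1+(1-x)^2}$. Then
\[
 W(x,y)=\tfrac14\big(2+x+y+g(x-y)-h(x)-h(y)\big)
\]
is a finitely forcible graphon.
\end{proposition}

The proof is short enough to give here.
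We have $0\le g\le1$ on $[-1,1]$ and $\frac12\le h\le\frac45$ on $[0,1]$, so $W$ is a graphon.
Since $\int_0^1g(x-y)\dd y=h(x)$ and $\int_0^1h=\log2$, the degree of $x$ is $\frac14(x+\frac52-\log2)$.
For an arbitrary kernel $U$, we therefore define a coordinate by
\[
 \xi(x)=4\int_0^1U(x,y)\dd y-\tfrac52+\log2 .
\]
Write $W=P/Q$ with symmetric polynomials $P,Q$ such that $Q>0$ on $\RR^2$, and consider the auxiliary kernel
\[
 R(U)(x,y)=Q(\xi(x),\xi(y))\,U(x,y)-P(\xi(x),\xi(y)).
\]
Expanding the product shows that $t(C_4,R(U))$ is a fixed linear combination of densities of simple graphs in $U$.
Suppose that $U$ agrees with $W$ on these graphs and on $K_2$.
Then $t(C_4,R(U))=t(C_4,R(W))=0$, so $R(U)=0$ and $U(x,y)=W(\xi(x),\xi(y))$ almost everywhere.

Let $\nu$ be the distribution of $\xi$ and let $\lambda$ be Lebesgue measure on $[0,1]$.
The edge density gives $\int\xi=\frac12$, and hence
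\begin{align*}
 0=4t(K_2,U)-4t(K_2,W)
 &=\iint g(s-t)\dd(\nu-\lambda)(s)\dd(\nu-\lambda)(t)\\
 &=\int_0^\infty\omega e^{-\omega}\,|\hat\nu(\omega)-\hat\lambda(\omega)|^2\dd\omega .
\end{align*}
The last step uses $g(u)=\int_0^\infty\omega e^{-\omega}\cos(\omega u)\dd\omega$.
Thus $\nu=\lambda$, and $U$ is weakly isomorphic to $W$.

A similar argument works near any polynomial.

\begin{theorem}\label{thm:dense}
Let $0\le k<\infty$, let $W_0$ be a graphon of class $C^k$, and let $\varepsilon>0$.
There is a finitely forcible graphon $W$ with $\|W-W_0\|_{C^k}<\varepsilon$ that is a non-constant rational function without poles on $\RR^2$.
\end{theorem}

In particular, these graphons are real-analytic.
We know of no earlier non-constant continuous example, even for forcibility among graphons.
If smoothness suffices, then almost all of the graphon can be prescribed exactly.

\begin{theorem}\label{thm:universal}
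For every graphon $W_0$ and every $\varepsilon\in(0,1)$, there is a finitely forcible graphon $W$ with $W=W_0$ on $[\varepsilon,1]^2$.
If $W_0$ is of class $C^k$, where $0\le k\le\infty$, then $W$ can be chosen of class $C^k$ and with $\|W-W_0\|_\infty<\varepsilon$.
\end{theorem}

The first assertion gives a new proof of the embedding theorem of~\cite{KLNS} and extends its conclusion from graphons $U$ to all kernels $U$.
The second shows that the embedding need not lose any smoothness.
It has no real-analytic analogue: an analytic function that equals $xy$ on $[\varepsilon,1]^2$ equals $xy$ everywhere, and so it is not finitely forcible.

\medskip
\noindent\textbf{Outline.}
Section~\ref{sec:adjoint} sets up the adjunction and two reconstruction tools.
We prove Theorem~\ref{thm:dense} in Section~\ref{sec:dense} and Theorem~\ref{thm:universal} in Section~\ref{sec:universal}, and we close with some questions in Section~\ref{sec:concluding}.

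\section{The technical adjoint lemma}\label{sec:adjoint}

We regard a kernel $W$ also as an integral operator on $L^2[0,1]$, so that $W1$ is its degree function, and we write $(f\otimes g)(x,y)=f(x)g(y)$.
Identities between measurable functions are understood almost everywhere.

A \emph{gadget} is a simple graph $F$ with one root or with two ordered roots, which may be adjacent.
For a kernel $U$, let $R_F(U)$ be the function of one or two variables obtained from the integral $t(F,U)$ by leaving the root variables unintegrated.
We extend this linearly to formal real combinations of gadgets with the same number of roots.

\begin{definition}
Fix a kernel $W$. A function $f$ of one or two variables is \emph{definable} if $f=R_F(W)$ for some combination $F$ of gadgets.
Having chosen $F$, we write $f_U=R_F(U)$ for every kernel $U$.
A complex-valued function is definable if its real and imaginary parts are.
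\end{definition}

Every $f_U$ is bounded. Constants and $W$ itself are definable, and so are linear combinations of definable functions.
If $f,g$ are definable in one variable and $K_1,K_2,K_3$ in two, then
\begin{equation}\label{eq:operations}
\begin{gathered}
 f(x)g(x),\qquad f(x)K_1(x,y)g(y),\qquad \int K_1(x,y)\dd y,\\
 \iint K_1(x,y)K_2(y,z)K_3(x,z)\dd y\dd z
\end{gathered}
\end{equation}
are definable.
Indeed, each operation glues gadgets along roots and possibly forgets some roots.
No parallel edges arise, because each pair of variables is used at most once.
The glued gadgets compute the same operations in every kernel $U$.

\begin{definition}
A statement about a kernel $U$ is \emph{forced} if there is an $n$ such that it holds whenever $t(H,U)=t(H,W)$ for all graphs $H$ on at most $n$ vertices.
\end{definition}

A finite conjunction of forced statements is forced.
To prove that $W$ is finitely forcible, we may therefore assume finitely many forced statements and deduce that $U$ is weakly isomorphic to $W$.

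The next lemma is the form of the adjoint identity and of the transport of zero sets in~\cite[Theorem~2.4 and Lemma~4.2]{KPS} that we need.
We place only one vertex over each vertex of $C_4$, a case that goes back to~\cite{LS}, and we allow linear combinations of asymmetric gadgets.

\begin{lemma}\label{lem:adjoint}
For every combination $F$ of gadgets with two roots, there is a combination $L_F(C_4)$ of simple graphs such that, for every kernel $U$,
\begin{equation}\label{eq:adjoint}
 t(L_F(C_4),U)=\iint\Big(\int R_F(U)(x,y)\,R_F(U)(x',y)\dd y\Big)^2\dd x\dd x'.
\end{equation}
For every definable $f$, the equation $\int f_U=\int f$ is forced. If $f=0$, then $f_U=0$ is forced.
\end{lemma}

\begin{proof}
Replace the four edges of $C_4$ by copies of $F$, with all first roots in the same class of the bipartition, and expand multilinearly.
The resulting graphs are simple.
Integrating first over the non-root vertices of each copy gives \eqref{eq:adjoint}.
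If $K$ is the operator with kernel $R_F(U)$, the right-hand side is the squared Hilbert--Schmidt norm of $KK^*$, so it vanishes exactly when $K=0$.
This proves the last assertion in two variables, and the one-variable case follows by considering $f\otimes1$.
Finally, forgetting the roots expresses $\int f_U$ as a combination of densities.
\end{proof}

Consequently, any identity between definable functions that is built from linear combinations and the operations \eqref{eq:operations} is forced to hold for their counterparts in $U$.
We call this \emph{transporting} the identity.

For the reconstruction we use the function
\[
 \Gamma(u)=\frac1{1+u^2}=\frac12\int_\RR e^{-|\omega|}e^{i\omega u}\dd\omega .
\]
Recognizing a measure by a positive definite energy is a standard device; see, for example,~\cite{SGFSL}.

\begin{lemma}\label{lem:energy}
Let $\Lambda$ be a compactly supported real distribution on $\RR$.
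If the energy $\ip{\Lambda}{\Gamma*\Lambda}$ is zero, or if $\Gamma*\Lambda$ vanishes on an infinite bounded set, then $\Lambda=0$.
If $K$ is a bounded measurable function on $[0,1]^2$, then $(\Gamma\otimes\Gamma)*K$ is real-analytic on $\RR^2$ and determines $K$.
\end{lemma}

\begin{proof}
The energy equals $\frac12\int e^{-|\omega|}|\hat\Lambda(\omega)|^2\dd\omega$.
Both convolutions are real-analytic because $\Gamma$ is holomorphic on $|\im u|<1$.
The remaining assertions follow from the identity theorem and the fact that $\hat\Gamma$ has no zeros.
\end{proof}

Suppose that $\xi:[0,1]\to[0,1]$ is measure-preserving.
For a bounded function $f$, let $\overline f$ be the function on $[0,1]$ such that $\overline f\circ\xi$ is the conditional expectation of $f$ given $\xi$.
For functions of two variables we use the same notation with $\xi\times\xi$.

\begin{lemma}\label{lem:C4}
If $\overline U=W$ and $t(C_4,U)=t(C_4,W)$, then $U(x,y)=W(\xi(x),\xi(y))$.
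\end{lemma}

\begin{proof}
Split $L^2[0,1]$ into the functions of $\xi$ and their orthogonal complement, and accordingly write $U=\left(\begin{smallmatrix}X&Y\\Y^*&Z\end{smallmatrix}\right)$.
The block $X$ has kernel $W(\xi(x),\xi(y))$.
Positive semidefinite operators have a non-negative Hilbert--Schmidt inner product, so in that norm
\[
 t(C_4,U)=\|U^2\|^2\ge\|X^2+YY^*\|^2+\|Y^*Y+Z^2\|^2\ge t(C_4,W)+\|YY^*\|^2+\|Z^2\|^2 .
\]
Hence $Y=0$ and $Z=0$.
\end{proof}

\section[Proof of the density theorem]{Proof of Theorem~\ref{thm:dense}}\label{sec:dense}

In Proposition~\ref{prop:example}, the coordinate was read off from the degree.
For a general polynomial we read it off from rooted paths, and we perturb the polynomial in a way that does not change their densities.

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Choose a symmetric polynomial $T$ with values in $(0,1)$ on $[0,1]^2$ and $\|T-W_0\|_{C^k}<\varepsilon/2$.
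Let $n\ge1$ bound its degree in each variable, and let $p_0=1,p_1,\dots,p_n$ be an orthonormal basis of the space $\mathcal P\subseteq L^2[0,1]$ of polynomials of degree at most $n$.
Then $T$ acts on $\mathcal P$ as a symmetric matrix.
The determinant of $1,T1,\dots,T^n1$ is a polynomial in the entries of this matrix, and it is non-zero for the adjacency matrix of the path $p_0p_1\cdots p_n$.
After an arbitrarily small perturbation of $T$, we may thus assume that these vectors span $\mathcal P$.
In particular, $(q(T)1)(x)=x$ for some polynomial $q$.

Put $g=(-1)^{n+1}\Gamma^{(2n+2)}$ and $h_j(x)=\int_0^1g(x-y)p_j(y)\dd y$.
Integrating by parts $n+1$ times shows that $h_j$ is a rational function without real poles.
Define
\[
 S(x,y)=g(x-y)-\sum_j\big(p_j(x)h_j(y)+h_j(x)p_j(y)\big)+\sum_{j,l}\ip{h_j}{p_l}\,p_j(x)p_l(y).
\]
This kernel is symmetric and annihilates $\mathcal P$.
For small $\delta>0$, the rational function $W=T+\delta S$ is a graphon with $\|W-W_0\|_{C^k}<\varepsilon$.
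It acts on $\mathcal P$ as $T$ does, so $(q(W)1)(x)=x$.
Thus the identity function is definable, and $W$ is not constant.

For a kernel $U$, let $\xi=q(U)1$ and let $\nu$ be its distribution, a compactly supported measure on $\RR$.
Write $W=P/Q$ with polynomials $P,Q$ such that $Q>0$ on $\RR^2$.
Transporting $QW=P$ forces $U(x,y)=W(\xi(x),\xi(y))$.
By Lemma~\ref{lem:adjoint}, we may also assume that $t(K_2,U)=t(K_2,W)$ and that $\int p_j\dd\nu=0$ for $1\le j\le n$.
Then $\iint T\dd\nu\dd\nu=t(K_2,T)=t(K_2,W)$, and therefore
\[
 0=\iint S\dd\nu\dd\nu=\iint g(s-t)\dd\nu(s)\dd\nu(t)-2\int h_0\dd\nu+\int h_0\dd\lambda .
\]
The right-hand side is the energy of the distributional derivative $(\nu-\lambda)^{(n+1)}$.
This derivative vanishes by Lemma~\ref{lem:energy}, and compact support gives $\nu=\lambda$.
Hence $U$ is weakly isomorphic to $W$.
\end{proof}

\section{Adjoints forcing arbitrary graphons}\label{sec:universal}

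An arbitrary graphon satisfies no useful identity, so we store a description of it in one real number $\theta$.
Cooper, Kr\'al', and Martins~\cite{CKM} also encode the graphon in a real number, using its binary digits and $\{0,1\}$-valued tiles.
Here $\theta$ is the frequency of a smooth oscillating function, which we force through a differential equation.
We state three lemmas, deduce Theorem~\ref{thm:universal}, and then prove the lemmas.

The first lemma makes any finite list of functions definable.
The order of its quantifiers matters, because some of these functions will describe the kernel $W_2$.

\begin{lemma}\label{lem:insert}
Let $J=[\beta,\gamma]$ with $0<\beta<\gamma<1$, let $m\ge1$, and let $\eta>0$.
Let $W_1$ be a graphon whose restriction to $J\times[0,1]$ is continuous with values in $(0,1)$.
Define $\chi=0$ outside $(\beta,\gamma)$. On $(\beta,\gamma)$, put
\[
 \chi(x)=\exp\Big(-\frac1{(x-\beta)(\gamma-x)}\Big)\quad\text{if $W_1$ is continuous},\qquad \chi(x)=1\quad\text{otherwise}.
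\]
There are a kernel $W_2$, functions $\varphi_0,\dots,\varphi_m$, and linearly independent functions $b_0,\dots,b_m$ in $\chi\cdot\operatorname{span}\{\varphi_0,\dots,\varphi_m\}$ with the following properties.
The $\varphi_j$ are polynomials if $W_1$ is continuous, and are piecewise constant with finitely many jumps otherwise.
For all bounded Borel functions $f_1,\dots,f_m$, there is a graphon $W$ such that
\begin{enumerate}[label=(\roman*),noitemsep]
\item all $f_j$ and $\varphi_j$ are definable in $W$;
\item $W=W_1+\sum_j(u_j\otimes b_j+b_j\otimes u_j)$ for some bounded $u_j$, and $\|W-W_1\|_\infty<\eta$;
\item $(W-W_2)(x,y)$ is a polynomial in the values of the $f_j$, $\varphi_j$, and $b_j$ at $x$ and $y$;
\item $W$ is of class $C^k$ if $W_1$ and all $f_j$ are.
\end{enumerate}
\end{lemma}

When the identity function is definable, we denote its counterpart in $U$ by $\xi$.
We then call a definable function $f$ of one variable \emph{fixed} if $\xi\in[0,1]$ and $f_U=f\circ\xi$ are forced.
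Polynomials in fixed functions are fixed.
The second lemma provides the reconstruction.

\begin{lemma}\label{lem:ode}
Let $w\in C^1[0,1]$ be a real function with $w(0)=w(1)=0$ that is not identically zero.
Suppose that the identity function, $w$, $w'$, and $w(x)\Gamma(x-y)^3$ are definable in $W$.
\begin{enumerate}[label=(\roman*),noitemsep]
\item It is forced that $\xi$ is uniformly distributed on $[0,1]$.
\item Let $f$ be definable, and let $p,q$ be fixed and continuous, where $p$ has finitely many zeros. These functions may be complex-valued. If $pf$ is absolutely continuous and $(pf)'=qf$, then $f$ is fixed.
\end{enumerate}
\end{lemma}

The third lemma provides the encoding. For $x\in(0,1]$ and $j=1,2,3$, put
\[
 E_j(x)=e^{-1/x^j},\qquad z(x)=e^{-1/E_3(x)},\qquad B(x)=E_2(x)^2+\frac{E_1(x)^2\sin^2(\pi/x)}{E_3(x)^8}.
\]
The functions $E_j$ and $z$ extend smoothly to $0$ with value $0$, and $B(1/n)=e^{-2n^2}$ for all integers $n\ge1$.
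Encoding a sequence in one frequency is a classical lacunary argument, and related encodings appear in work on universal differential equations~\cite{Bosh,BP}.

\begin{lemma}\label{lem:encode}
For every smooth $\tau:[0,1]\to[-1,1]$, there are $\theta\in\RR$ and $C>0$ such that
\[
 r=zE_3^4\sqrt{CB-\big(\tau-\sin(\theta/E_3)\big)^2}
\]
has a positive radicand on $(0,1]$ and extends to a smooth function on $[0,1]$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
\emph{The construction.}
Fix $0<\alpha<\beta<\gamma<\varepsilon$ and let $J=[\beta,\gamma]$.
Choose a symmetric polynomial $T$ with values in $(0,1)$ on $[0,1]^2$, such that $\|T-W_0\|_\infty<\varepsilon/3$ if $W_0$ is continuous.
Put
\[
 Q(x,y)=C_0\big(1+(x-y)^2\big)^3\big(1+(E_1(x)-y)^2\big)\big(1+(x-E_1(y))^2\big),
\]
where $C_0>3/\varepsilon$ is so large that $T+1/Q<1$.
Take a smooth $\kappa:[0,1]\to[0,1]$ that is $0$ on $[0,\gamma]$ and $1$ on $[\varepsilon,1]$, and let
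\[
 W_1=(\kappa\otimes\kappa)\,W_0+(1-\kappa\otimes\kappa)(T+1/Q).
\]
Lemma~\ref{lem:insert}, with $m=12$ and $\eta=\varepsilon/3$, supplies $\chi$, $W_2$, the $\varphi_j$, and the $b_j$.

Let $a(x)=e^{-1/(\alpha-x)}$ for $x<\alpha$ and $a(x)=0$ otherwise.
The matrix $M(x)$ with entries $\int Q(x,y)b_i(y)b_j(y)\dd y$ is positive definite, and its entries are polynomials in $x$ and $E_1(x)$.
Hence
\[
 w(x)=x^2(\alpha-x)^2a(x)\det M(x)
\]
is smooth, positive on $(0,\alpha)$, and zero elsewhere.
Since $x^2E_1'=E_1$ and $(\alpha-x)^2a'=-a$, both $w$ and $w'$ are polynomials in $x$, $E_1$, and $a$.
Next, put
\[
 c=\frac1{1+\|W_2\|_\infty},\qquad \Theta=c\,(\Gamma\otimes\Gamma)*W_2,\qquad \tau(x)=\Theta(x,E_1(x)).
\]
Apply Lemma~\ref{lem:encode} to $\tau$ to obtain $\theta$, $C$, and $r$, and define the smooth functions
\[
 E_*(x)=e^{-(1-i\pi)/x},\qquad z_*(x)=e^{-(1-i\theta)/E_3(x)},\qquad s=w^2r .
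\]
Finally, let $W$ be the graphon given by Lemma~\ref{lem:insert} for the twelve functions
\begin{equation}\label{eq:list}
 x,\quad\chi,\quad a,\quad E_1,\quad E_2,\quad E_3,\quad\re E_*,\quad\im E_*,\quad z,\quad\re z_*,\quad\im z_*,\quad s .
\end{equation}
The $b_j$ vanish outside $J$, so $W=W_0$ on $[\varepsilon,1]^2$.
If $W_0$ is of class $C^k$, then so is $W$, and $\|W-W_0\|_\infty<\varepsilon$.
It remains to prove that $W$ is finitely forcible.

\medskip\noindent
\emph{Extracting $1/Q$.}
The functions \eqref{eq:list}, the $\varphi_j$, and hence the $b_j$ are definable.
For $x<\alpha$ and all $y$, we have
\begin{equation}\label{eq:strip}
 W(x,y)-T(x,y)=\frac1{Q(x,y)}+\sum_ju_j(x)b_j(y).
\end{equation}
The functions $d_i(x)=\int\big(Q\cdot(W-T)-1\big)(x,y)\,b_i(y)\dd y$ are definable, and \eqref{eq:strip} gives the vector equation $d(x)=M(x)u(x)$ for $x<\alpha$.
Therefore
\[
 wu=x^2(\alpha-x)^2a\operatorname{adj}(M)\,d
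\]
holds on all of $[0,1]$, and each $wu_j$ is definable.
Multiplying \eqref{eq:strip} by $w(x)$ now shows that $w(x)/Q(x,y)$ is definable.
After multiplication by suitable factors of $Q$, so are
\begin{equation}\label{eq:probes}
 w(x)\Gamma(x-y)^3,\qquad K_1(x,y)=w(x)\Gamma(x-y),\qquad K_2(x,y)=w(x)\Gamma(E_1(x)-y).
\end{equation}
In particular, Lemma~\ref{lem:ode} applies, and we may assume that $\xi$ is measure-preserving.

\medskip\noindent
\emph{Fixing the auxiliary functions.}
We apply Lemma~\ref{lem:ode}(ii) to the rows of the following table in order.
\[
\begin{array}{l|l|l}
 f&p&q-p'\\\hline
 E_j&x^{j+1}&j\\
 E_*&x^2&1-i\pi\\
 a&(\alpha-x)^2&-1\\
 \chi\text{, if $W_1$ is continuous}&(x-\beta)^2(\gamma-x)^2&\beta+\gamma-2x\\
 \chi\text{ and }\varphi_j\text{, otherwise}&\prod_{y\text{ a jump of }f}(x-y)&0\\
 z&x^4E_3&3\\
 z_*&x^4E_3&3(1-i\theta)
\end{array}
\]
In the last two rows, $p'=(4x^3+3)E_3$ is fixed by the first row.
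If $W_1$ is continuous, the $\varphi_j$ are fixed because they are polynomials.
Thus all functions in \eqref{eq:list} except possibly $s$ are fixed, and so are the $\varphi_j$, the $b_j$, and $w$.
Clearing the denominators in \eqref{eq:probes} and transporting then forces $(K_l)_U(x,y)=K_l(\xi(x),\xi(y))$ for $l=1,2$.

\medskip\noindent
\emph{Recovering $W_2$.}
By Lemma~\ref{lem:insert}(iii), the kernel $W_2$ is definable. Let $U_2$ be its counterpart in $U$, and put
\[
 \widetilde\Theta=c\,(\Gamma\otimes\Gamma)*\overline{U_2},\qquad\widetilde\tau(x)=\widetilde\Theta(x,E_1(x)).
\]
The function
\[
 (w^2\tau)(x)=c\iint K_1(x,y)W_2(y,y')K_2(x,y')\dd y\dd y'
\]
is definable by \eqref{eq:operations}, and its counterpart in $U$ is $(w^2\widetilde\tau)\circ\xi$.
Squaring the definition of $s$ gives a polynomial identity between definable functions:
\[
 s^2=Cw^4z^2\big(E_3^8E_2^2+(\im E_*)^2\big)-E_3^8\big(z\cdot w^2\tau-w^2\im z_*\big)^2 .
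\]
Transporting it forces
\begin{equation}\label{eq:slack}
 s_U^2=\Big[w^4z^2E_3^8\Big(CB-\big(\widetilde\tau-\sin(\theta/E_3)\big)^2\Big)\Big]\circ\xi .
\end{equation}
The left-hand side is non-negative.
Hence $(\widetilde\tau-\sin(\theta/E_3))^2\le CB$ almost everywhere on $(0,\alpha)$, and by continuity everywhere on this interval.
The function $\tau$ satisfies the same inequality.
Evaluating both at $1/n$, we find that $\Xi=\widetilde\Theta-\Theta$ satisfies
\begin{equation}\label{eq:decay}
 |\Xi(1/n,e^{-n})|\le2\sqrt C\,e^{-n^2}\qquad\text{for all integers }n>1/\alpha .
\end{equation}
The function $\Xi$ is real-analytic on $\RR^2$.
If it were not identically zero, then near the origin $\Xi(x,y)=y^j(\Xi_j(x)+O(|y|))$ for some $j\ge0$ and some non-zero analytic $\Xi_j$.
Then $|\Xi(1/n,e^{-n})|$ would be of order $n^{-l}e^{-jn}$ for some $l\ge0$, contradicting \eqref{eq:decay}.
Thus $\Xi=0$, and Lemma~\ref{lem:energy} gives $\overline{U_2}=W_2$.

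\medskip\noindent
\emph{Recovering $W$.}
We now have $\widetilde\tau=\tau$, so \eqref{eq:slack} says that $|s_U|=s\circ\xi$.
Since $\int s_U=\int s$ is forced, the function $s$ is fixed as well.
By Lemma~\ref{lem:insert}(iii), it follows that $\overline{U-U_2}=W-W_2$, and hence $\overline U=W$.
The equation $t(C_4,U)=t(C_4,W)$ is also forced, so Lemma~\ref{lem:C4} shows that $U$ is weakly isomorphic to $W$.
\end{proof}

It remains to prove the three lemmas.
For the first, we prescribe the action of $W$ on a few rapidly oscillating functions of the degree.

\begin{proof}[Proof of Lemma~\ref{lem:insert}]
Let $\chi_0=\chi/\int\chi$ and let $\rho>0$ be small.
Implicit constants in this proof depend only on $m$ and $\chi$.
We first find a function $D$ with $\|D-W_11\|_\infty<\rho$, and functions $\varphi_0=1,\varphi_1,\dots,\varphi_m$ that are polynomials in $D$, such that
\begin{equation}\label{eq:tests}
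 \|\varphi_j\|_\infty\le2,\qquad|\ip{\chi_0\varphi_i}{\varphi_j}-\delta_{ij}|<\rho,\qquad\|W_1\varphi_j\|_\infty<\rho\ \text{ if }j\ge1 .
\end{equation}

Suppose that $W_1$ is continuous. Take for $D$ a non-constant polynomial close to $W_11$.
Preimages of null sets under $D$ are null, so the Riemann--Lebesgue lemma gives $\int f\cos(ND)\to0$ as $N\to\infty$ for every $f\in L^1[0,1]$.
The convergence is uniform on compact subsets of $L^1$, such as the set of rows of $W_1$.
By the product formula for cosines, the functions $\sqrt2\cos(jND)$, $1\le j\le m$, together with $\varphi_0$, satisfy \eqref{eq:tests} for large $N$.
We let $\varphi_1,\dots,\varphi_m$ be sufficiently close uniform approximations of them by polynomials in $D$.

If $W_1$ is not continuous, divide $J$ into $2^{N+j}$ equal intervals for $1\le j\le m$.
Let $\varphi_j$ be alternately $1$ and $-1$ on these intervals, and zero outside $J$.
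For large $N$, uniform continuity of $W_1$ on $J\times[0,1]$ gives \eqref{eq:tests}.
It also shows that $W_11$ varies by less than $\rho/2$ on each of the $2^{N+m}$ shortest intervals.
We can therefore choose $D$ with finitely many values, so that on each of these intervals it has a constant value that it takes nowhere else.
By interpolation, every $\varphi_j$ is a polynomial in $D$.

In both cases, \eqref{eq:tests} yields functions $b_j\in\chi\cdot\operatorname{span}\{\varphi_0,\dots,\varphi_m\}$ with $\ip{b_j}{\varphi_i}=\delta_{ij}$ and $\|b_j\|_\infty=O(1)$.
Since $\chi_0$ is bounded, the Gram matrix $(\ip{\varphi_i}{\varphi_j})$ and its principal submatrices have inverses of norm $O(1)$.
Put $v_0^\circ=D-W_11$ and $v_j^\circ=-W_1\varphi_j$ for $j\ge1$, and define
\[
 W_2=W_1+\sum_j\big(v_j^\circ\otimes b_j+b_j\otimes v_j^\circ\big).
\]

Now let $f_1,\dots,f_m$ be given, and choose $\delta>0$ with $\delta\|f_j\|_\infty\le\rho$ for all $j$.
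Set $v_0=v_0^\circ$ and, recursively,
\[
 v_j=v_j^\circ+\delta f_j+\sum_{i<j}c_{ij}\varphi_i,
\]
where the $c_{ij}$ are determined by $\ip{v_j}{\varphi_i}=\ip{v_i}{\varphi_j}$ for all $i<j$.
By induction, $c_{ij}=O(\rho)$ and $\|v_j\|_\infty=O(\rho)$.
Let $u_j=v_j-\frac12\sum_i\ip{v_j}{\varphi_i}b_i$, and define $W$ by the formula in (ii).
The difference $W-W_1$ is $O(\rho)$ and vanishes unless one variable lies in $J$, where $W_1$ is bounded away from $0$ and $1$.
For a sufficiently small $\rho$, independent of the $f_j$, the kernel $W$ is thus a graphon satisfying (ii).
Items (iii) and (iv) can be read off from the formulas.

Finally, $\ip{u_j}{\varphi_l}=\frac12\ip{v_j}{\varphi_l}=\frac12\ip{v_l}{\varphi_j}$, so
\[
 W\varphi_l=W_1\varphi_l+u_l+\sum_j\ip{u_j}{\varphi_l}b_j=W_1\varphi_l+v_l .
\]
For $l=0$ this says that $W1=D$, so all $\varphi_j$ are definable.
For $l\ge1$ it says that $\delta f_l=W\varphi_l-\sum_{i<l}c_{il}\varphi_i$, which proves (i).
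\end{proof}

In the second lemma, we can only evaluate convolutions with $\Gamma$ at the coordinates of vertices where $w_U\ne0$.
To show that there are infinitely many such coordinates, we take the energy of a differential equation, as in the kernel Stein discrepancy of~\cite{CSG,LLJ}.

\begin{proof}[Proof of Lemma~\ref{lem:ode}]
For $l=0,1,2$, the derivative $\Gamma^{(l)}$ is a polynomial multiple of $\Gamma^3$, so $w(x)\Gamma^{(l)}(x-y)$ is definable.
Its denominator $(1+(x-y)^2)^3$ has no real zeros.
Clearing it and transporting, we may assume that the counterpart in $U$ is
\begin{equation}\label{eq:counterpart}
 w_U(x)\,\Gamma^{(l)}(\xi(x)-\xi(y)).
\end{equation}
For a real definable $f$, let $\mu_f$ be the image under $\xi$ of the signed measure $f_U(x)\dd x$.
It is a compactly supported measure on $\RR$.

Consider the distribution $\Lambda=\mu_{2ww'}-(\mu_{w^2})'$.
For $U=W$ it is zero, because $w(0)=w(1)=0$.
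Its energy is a signed sum of four integrals
\[
 \iint f_U(x)\,\Gamma^{(l)}(\xi(x)-\xi(y))\,g_U(y)\dd x\dd y,\qquad f,g\in\{w^2,2ww'\},\quad l\le2 .
\]
Both choices of $f$ are definable multiples of $w$.
By \eqref{eq:counterpart} and Lemma~\ref{lem:adjoint}, each integral is forced to have the same value as for $W$.
Lemma~\ref{lem:energy} then gives $\Lambda=0$.
Thus the derivative of $\mu_{w^2}$ is a finite measure, so $\mu_{w^2}$ has a density and in particular no atoms.
Its total mass is forced to be $\int w^2>0$.
Consequently, $\xi$ takes infinitely many values on every subset of full measure of $\{w_U\ne0\}$.

Now let $h$ be real and absolutely continuous, with $h$ and $h'$ definable.
Integration by parts gives
\[
 w(x)\int_0^1\big(\Gamma(x-y)h'(y)-\Gamma'(x-y)h(y)\big)\dd y=w(x)\big(\Gamma(x-1)h(1)-\Gamma(x)h(0)\big).
\]
Multiply by $(1+x^2)(1+(x-1)^2)$ and transport.
It follows that the convolution of $\Gamma$ with $\mu_{h'}-(\mu_h)'+h(0)\delta_0-h(1)\delta_1$ vanishes at $\xi(x)$ for almost every $x$ with $w_U(x)\ne0$.
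These values form an infinite bounded set, so Lemma~\ref{lem:energy} shows that
\begin{equation}\label{eq:derivative}
 (\mu_h)'=\mu_{h'}+h(0)\delta_0-h(1)\delta_1
\end{equation}
is forced.
For $h=1$, this says that the distribution of $\xi$ has derivative $\delta_0-\delta_1$.
It has compact support, so it equals $\lambda$, which proves (i).

For (ii), apply \eqref{eq:derivative} to the real and imaginary parts of $h=pf$.
Since $p$ and $q$ are fixed, we obtain $(p\overline{f_U})'=q\overline{f_U}$ in the sense of distributions on $(0,1)$.
On each open interval without zeros of $p$, the equation $(pg)'=qg$ has a one-dimensional space of solutions $g$.
Its bounded solutions on $(0,1)$ therefore form a finite-dimensional space, which does not depend on $U$.
By the Weierstrass theorem, there is an $n$ such that the moments of orders $0,\dots,n$ separate the elements of this space.
The equations $\int\xi^jf_U=\int x^jf(x)\dd x$ for $j\le n$ are forced, and they give $\overline{f_U}=f$.
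Finally, $\int|f_U|^2=\int|f|^2$ is forced.
Conditional expectation is an orthogonal projection, so $f_U=f\circ\xi$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:encode}]
Starting from $\theta_0=0$, choose $\theta_n\in[\theta_{n-1},\theta_{n-1}+2\pi e^{-n^3}]$ with $\sin(\theta_ne^{n^3})=\tau(1/n)$, and let $\theta=\lim\theta_n$.
Then $\Delta=\tau-\sin(\theta/E_3)$ satisfies
\[
 |\Delta(1/n)|\le2\pi\sum_{j>n}e^{n^3-j^3}\le e^{-3n^2}\qquad\text{for all }n\ge1 .
\]
We claim that $\Delta^2=O(B)$ on $(0,1]$.
Given $x$, let $v=1/x$ and let $n$ be a nearest integer to $v$.
If $|v-n|\ge E_3(x)^3$, then $|\sin(\pi v)|\ge2E_3(x)^3$.
Together with $E_1\ge E_3$, this gives $B(x)\ge4\ge\Delta(x)^2$.
Otherwise $|v-n|<e^{-3v^3}$, and so $|v^3-n^3|\le3(v+1)^2e^{-3v^3}\le1$.
It follows that
\[
 |e^{v^3}-e^{n^3}|=O(v^2e^{-2v^3})\qquad\text{and}\qquad|\tau(x)-\tau(1/n)|=O(e^{-3v^3}).
\]
Since $v^2\le3n^2$, we obtain $|\Delta(x)|=O(e^{-v^2})=O(E_2(x))$, which proves the claim.

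Choose $C\ge2$ with $\Delta^2\le CB/2$.
The radicand $CB-\Delta^2$ is then at least $E_2^2\ge E_3^2$.
The functions $B$ and $\Delta$, and each of their derivatives, are $O(E_3^{-N})$ for some $N$ depending on the order of the derivative.
By the chain rule, the same holds for the square root.
On the other hand, $z$ and each of its derivatives are $O(E_3^N)$ for every $N$.
Hence $r$ and all its derivatives tend to $0$ at $0$, so $r$ extends smoothly.
\end{proof}

\section{Concluding Remarks}\label{sec:concluding}

In all three results, the adjunction turns identities between rooted densities into finitely many density constraints, and a positive definite rational kernel then determines the distribution of the vertices.
This second step is what allows us to dispense with $\{0,1\}$-valued tiles.
The forcing graphs in Theorem~\ref{thm:universal} depend on both $W_0$ and $\varepsilon$, and we have not tried to bound their size.

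We do not know which rational functions are finitely forcible.
Infinite rank is necessary for non-constant ones by~\cite{LS}, whereas the proof of Theorem~\ref{thm:dense} also uses that the coordinate is definable and that certain integrals are rational.
A simple case that it does not cover is $1/(1+x+y)$.
Our arguments also do not decide two further problems from~\cite{LS}: whether the indicator function of $p(x,y)\ge0$ is finitely forcible for every symmetric polynomial $p$, and whether the graphon joining points of the sphere $S^2$ at angle less than $\pi/2$ is finitely forcible.

\section*{Declaration of AI use}

This paper was written by an AI system, which also developed the proofs.

\begin{thebibliography}{99}

\bibitem{Bosh} M.~Boshernitzan, \emph{Universal formulae and universal differential equations}, Ann. of Math. (2) \textbf{124} (1986), 273--291.

\bibitem{BP} O.~Bournez and A.~Pouly, \emph{A universal ordinary differential equation}, Log. Methods Comput. Sci. \textbf{16} (2020), no.~1.

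\bibitem{CGW} F.~R.~K. Chung, R.~L. Graham, and R.~M. Wilson, \emph{Quasi-random graphs}, Combinatorica \textbf{9} (1989), 345--362.

\bibitem{CSG} K.~Chwialkowski, H.~Strathmann, and A.~Gretton, \emph{A kernel test of goodness of fit}, Proceedings of the 33rd International Conference on Machine Learning, 2016.

\bibitem{CKM} J.~W. Cooper, D.~Kr\'al', and T.~L. Martins, \emph{Finitely forcible graph limits are universal}, Adv. Math. \textbf{340} (2018), 819--854.

\bibitem{DHJ} P.~Diaconis, S.~Holmes, and S.~Janson, \emph{Threshold graph limits and random threshold graphs}, Internet Math. \textbf{5} (2008), 267--320.

\bibitem{GKK} R.~Glebov, T.~Klimo\v sov\'a, and D.~Kr\'al', \emph{Infinite-dimensional finitely forcible graphon}, Proc. Lond. Math. Soc. \textbf{118} (2019), 826--856.

\bibitem{GKV} R.~Glebov, D.~Kr\'al', and J.~Volec, \emph{Compactness and finite forcibility of graphons}, J. Eur. Math. Soc. \textbf{21} (2019), 3199--3223.

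\bibitem{KPS} A.~Kiem, O.~Parczyk, and C.~Spiegel, \emph{Adjunctions, box products, and forcing families}, arXiv preprint, 2024.

\bibitem{KLNS} D.~Kr\'al', L.~M. Lov\'asz, J.~A. Noel, and J.~Sosnovec, \emph{Finitely forcible graphons with an almost arbitrary structure}, Discrete Anal. (2020), Paper No.~9.

\bibitem{LLJ} Q.~Liu, J.~D. Lee, and M.~I. Jordan, \emph{A kernelized Stein discrepancy for goodness-of-fit tests}, Proceedings of the 33rd International Conference on Machine Learning, 2016.

\bibitem{LSos} L.~Lov\'asz and V.~T. S\'os, \emph{Generalized quasirandom graphs}, J. Combin. Theory Ser. B \textbf{98} (2008), 146--163.

\bibitem{LS} L.~Lov\'asz and B.~Szegedy, \emph{Finitely forcible graphons}, J. Combin. Theory Ser. B \textbf{101} (2011), 269--301.

\bibitem{SGFSL} B.~K. Sriperumbudur, A.~Gretton, K.~Fukumizu, B.~Sch\"olkopf, and G.~R.~G. Lanckriet, \emph{Hilbert space embeddings and metrics on probability measures}, J. Mach. Learn. Res. \textbf{11} (2010), 1517--1561.

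\end{thebibliography}

\end{document}
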